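\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\title{Sharp nonconcentration of hitting times for random walks on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
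\maketitle

\begin{abstract}
We determine how concentrated a hitting time of simple random walk can be. On a connected graph with $n$ vertices and maximum degree at most $D$, we show that
\[
\Var_x(\tau_y)+\E_x\tau_y\ge\frac{(\E_x\tau_y)^2}{\frac54+\frac14\log n+\frac12\log D}.
\]
This improves a theorem of Chiclana, and the denominator is optimal up to an additive constant for all $3\le D\le n$. We then prove the pointwise counterpart: the largest possible value of $t\,\Pp_x(\tau_y=t)$ is
\[
(1+o(1))\max\Bigl\{\sqrt{\frac{\log n}{2\pi}},\ \frac{\log D}{2\log\log D}\Bigr\}.
\]
In particular, the square-root logarithmic bound conjectured by Norris, Peres, and Zhai holds for bounded-degree graphs, a case that had remained open. It also holds on every graph at all times $t\ge\log n$.
\end{abstract}

\section{Introduction and main results}

All graphs in this paper are finite, connected, and simple. Let $(X_t)_{t\ge0}$ be simple random walk on a graph $G=(V,E)$ with $n$ vertices. We use $\Pp_x$, $\E_x$, and $\Var_x$ for the walk with $X_0=x$, and we study the law of the hitting time
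\[
\tau_y:=\inf\{t\ge0:X_t=y\},\qquad y\ne x.
\]

Several results say that this law cannot be very concentrated. Following work of Gurel-Gurevich and Nachmias on return times \cite{GN}, Norris, Peres, and Zhai \cite{NPZ} proved that $\Pp_x(\tau_y=t)\le4e(\log n)/t$. They found bounded-degree trees on which this probability reaches order $\sqrt{\log n}/t$, and conjectured \cite[Conjecture~6.1]{NPZ} that
\begin{equation}\label{eq:conj}
\Pp_x(\tau_y=t)\le C\frac{\sqrt{\log n}}{t}.
\end{equation}
Chiclana \cite{Ch} recently proved the variance inequality
\begin{equation}\label{eq:old}
\Var_x(\tau_y)+\E_x\tau_y\ge\frac{(\E_x\tau_y)^2}{1+\log n}.
\end{equation}
An inequality of a similar form for continuous-time chains, stated in terms of entropy production, is due to Pal, Reuveni, and Rahav \cite{PRR}. The paper \cite{Ch} also gives a counterexample to \eqref{eq:conj} with very large degrees, and leaves open whether \eqref{eq:conj} holds when the degrees are bounded.

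Our first result is the optimal form of \eqref{eq:old}.

\begin{theorem}\label{thm:var}
For every graph and all $x\neq y$,
\begin{equation}\label{eq:var}
\Var_x(\tau_y)+\E_x\tau_y\ge\frac{(\E_x\tau_y)^2}{\frac54+\frac14\log\bigl(2|E|\deg(y)\bigr)}.
\end{equation}
If the maximum degree is at most $D\le n$, the denominator is at most
\[
\tfrac54+\tfrac14\log n+\tfrac12\log D\le\tfrac54+\tfrac34\log n.
\]
\end{theorem}

This is stronger than \eqref{eq:old} for every $n\ge3$. Only the additive constant $5/4$ can be improved further.

\begin{proposition}\label{prop:sharp}
There is a universal constant $C$ such that, for all $3\le D\le n$, some graph with at most $n$ vertices and maximum degree at most $D$ has vertices $x\ne y$ with
\[
\frac{(\E_x\tau_y)^2}{\Var_x(\tau_y)+\E_x\tau_y}\ge\tfrac14\log n+\tfrac12\log D-C.
\]
\end{proposition}

A variance bound does not prevent the law of $\tau_y$ from having large atoms. Our second result bounds every atom. Let $R_{\rm eff}$ denote effective resistance, and put
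\begin{equation}\label{eq:K}
K:=\min\Bigl\{R_{\rm eff}(x,y)\deg(y),\ \sqrt{2|E|\deg(y)}\Bigr\},\qquad L:=1+\log K.
\end{equation}
Then $1\le K\le n^{3/2}$.

\begin{theorem}\label{thm:local}
There is a universal constant $C$ such that, for every graph, all $x\ne y$, and all $t\ge1$,
\begin{equation}\label{eq:local}
\Pp_x(\tau_y=t)\le C\sqrt{\frac{e^{L/t}-1}{t}}.
\end{equation}
If $t\ge L$, then moreover
\begin{equation}\label{eq:localsharp}
t\,\Pp_x(\tau_y=t)\le\sqrt{\frac L\pi}+C\Bigl(1+\frac{L^{3/2}}t\Bigr).
\end{equation}
In terms of $n$ alone, for all $t\ge1$,
\begin{equation}\label{eq:localn}
\Pp_x(\tau_y=t)\le C\sqrt{\frac{n^{1/t}-1}{t}}.
\end{equation}
\end{theorem}

Thus \eqref{eq:conj} is true on every graph once $t\ge\log n$. Theorem~\ref{thm:local} also gives the worst case over all times, with the exact constant. Let $S(n,D)$ be the supremum of $t\,\Pp_x(\tau_y=t)$ over all graphs with at most $n$ vertices and maximum degree at most $D$, all $x\ne y$, and all $t$.

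\begin{theorem}\label{thm:extremal}
As $n\to\infty$, uniformly over $3\le D\le n$,
\[
S(n,D)=(1+o(1))\max\Bigl\{\sqrt{\frac{\log n}{2\pi}},\ \frac{\log D}{2\log\log D}\Bigr\}.
\]
\end{theorem}

This answers the question of \cite{Ch} affirmatively. More precisely, \eqref{eq:conj} holds for the class of graphs of maximum degree at most $D=D(n)$ if and only if $\log D=O(\sqrt{\log n}\,\log\log n)$. With no restriction on degrees, the factor $4e\log n$ of \cite{NPZ} improves to $(\frac12+o(1))\log n/\log\log n$, and this is best possible.

The estimate \eqref{eq:localn} also has the correct order at each individual time $t\le n$.

\begin{proposition}\label{prop:eacht}
There is a universal constant $c>0$ such that, for all $n\ge3$ and $1\le t\le n$, some graph with at most $n$ vertices has vertices $x\ne y$ with
\[
\Pp_x(\tau_y=t)\ge c\min\Bigl\{1,\sqrt{\frac{n^{1/t}-1}{t}}\Bigr\}.
\]
\end{proposition}

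When the mean is small compared with $\log n$, neither \eqref{eq:old} nor \eqref{eq:var} says anything about the variance. The additive mean term was removed in \cite{Ch} for bounded-degree graphs and for trees. The following bound has no additive term and applies to all graphs.

\begin{corollary}\label{cor:var}
There is a universal constant $c>0$ such that, if $\tau_y$ is not deterministic and $m=\E_x\tau_y$, then
\[
\Var_x(\tau_y)\ge c\,\frac{m}{e^{L/m}-1}\qquad\text{and}\qquad\Var_x(\tau_y)\ge c\,\frac m{n^{1/m}-1}.
\]
\end{corollary}

\begin{remark}
Summing \eqref{eq:localn} gives $\Pp_x(t\le\tau_y\le t+n)\le Cn\sqrt{\log n}/t$ for $t>n$. This matches the counterexample to Holroyd's interval conjecture in \cite[Appendix~B]{Ch}, so it is the correct form of that conjecture for graphs.
\end{remark}

Theorem~\ref{thm:var} is proved by inserting nonlinear functions of the voltage into the edge identities of \cite{Ch}. Theorem~\ref{thm:local} needs a different method. We bound the generating function of $\tau_y$ in the complex plane by an $\ell^p$ energy estimate, and then apply Cauchy's formula, letting $p$ vary along the contour. The use of $\ell^p$ estimates with large $p$ for this problem goes back to \cite{NPZ}. The square root comes from the theorem of Liskevich and Perelmuter \cite{LP} that symmetric sub-Markovian semigroups are analytic on $L^p$ in a sector of angle $\arccos|1-2/p|\approx2/\sqrt p$; see also \cite{Ha}. We prove the discrete-time refinements of their inequality that we need.

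Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:var} proves Theorem~\ref{thm:var}. Section~\ref{sec:local} deduces Theorem~\ref{thm:local} from two lemmas, which are proved in Section~\ref{sec:lemmas}. Corollary~\ref{cor:var} follows in Section~\ref{sec:cor}. Sections~\ref{sec:traps} and~\ref{sec:funnels} contain the examples for Propositions~\ref{prop:sharp} and~\ref{prop:eacht}, and Section~\ref{sec:extremal} proves Theorem~\ref{thm:extremal}. Appendix~\ref{app} treats reversible chains.

\section{Notation and preliminaries}\label{sec:prelim}

Logarithms are natural. The letters $c,C$, and the constants implicit in $O(\cdot)$ and $\asymp$, are positive and universal and may change from line to line. Fix $x\ne y$ and write
\[
d:=\deg(y),\quad R:=R_{\rm eff}(x,y),\quad\vol:=2|E|,\quad m:=\E_x\tau_y,\quad W:=\Var_x(\tau_y)+m.
\]
In a sum $\sum_e$ over edges, $u$ and $v$ denote the endpoints of $e$ in some fixed order, and $\nabla f:=f(u)-f(v)$.

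Let $h(u):=\E_u\tau_y$, and let $g$ be the voltage of the unit current from $x$ to $y$, with $g(y)=0$. We use the standard facts $0\le g\le g(x)=R$, $|\nabla g|\le1$, and $1/d\le R\le\dist(x,y)$; see \cite{LPW}. Since $\sum_{v\sim u}(h(u)-h(v))=\deg(u)$ for $u\ne y$, summation by parts gives
\begin{align}
\sum_e\nabla g\,\nabla f&=f(x)-f(y),\label{eq:sbpg}\\
\sum_e\nabla h\,\nabla f&=\sum_u\deg(u)f(u)\qquad\text{if }f(y)=0.\label{eq:sbph}
\end{align}
In particular, $m=\sum_u\deg(u)g(u)$. We take two results from \cite{Ch}, namely Lemma~3.2 and the estimate obtained in the proof of Lemma~3.3 there (see also its Theorem~A.2):
\begin{align}
W&=\sum_e\bigl(g(u)+g(v)\bigr)(\nabla h)^2,\label{eq:W}\\
\sum_e\frac{(\nabla g)^2}{g(u)+g(v)}&\le1+\tfrac12\log(Rd).\label{eq:entropy}
\end{align}
Here and below, terms of the form $0/0$ are omitted.

For $f\colon V\to[0,\infty)$, set
\[
\cE(f):=\sum_e(\nabla f)^2,\qquad\cN(f):=\sum_u\deg(u)f(u)^2=\sum_e\bigl(f(u)^2+f(v)^2\bigr),
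\]
so that $\cE(f)\le\cN(f)$. If $f(y)=1$, then
\begin{equation}\label{eq:sobolev}
f(x)^2\le2+2R\,\cE(f)\qquad\text{and}\qquad f(x)^2\le1+\sqrt{2\,\cE(f)\,\cN(f)}.
\end{equation}
The first bound follows from \eqref{eq:sbpg}, Cauchy--Schwarz, and $\cE(g)=R$. For the second, sum $|\nabla(f^2)|=|\nabla f|(f(u)+f(v))$ along a simple path from $x$ to $y$ and apply Cauchy--Schwarz.

If $\tau_y=t\ge2$, then $X_{t-1}$ has the two distinct neighbors $X_{t-2}$ and $y$. Hence
\begin{equation}\label{eq:half}
\Pp_x(\tau_y=t)\le\tfrac12\qquad(t\ge2).
\end{equation}
Finally, for every real $s\ge\dist(x,y)$,
\begin{equation}\label{eq:Ln}
e^{L/s}-1\le C(n^{1/s}-1).
\end{equation}
For $s\ge\log n$ this follows from $L\le3\log n$. For $s\le\log n$ we have $K\le sn$, so $e^{L/s}\le Cn^{1/s}\le2C(n^{1/s}-1)$.

\section{Proof of Theorem \ref{thm:var}}\label{sec:var}

Let $\Lambda:=m^2/W$ be the ratio to be bounded, and let $T:=W/m$. Thus $\Lambda=m/T=W/T^2$. For $\varphi\colon[0,R]\to\mathbb R$ with $\varphi(0)=0$, define
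\[
\cB(\varphi):=\sum_e\frac{(\nabla\varphi(g))^2}{g(u)+g(v)}+\frac2T\sum_u\deg(u)\bigl(g(u)-\varphi(g(u))\bigr).
\]
The argument of \cite{Ch} corresponds to the inequality $\Lambda\le\cB(\varphi)$ for $\varphi(s)=s$. The next lemma in effect replaces $R$ by $\sqrt T$ in that bound.

\begin{lemma}\label{lem:variational}
If $\varphi(0)=0$ and $\varphi(R)\le R$, then $\Lambda\le\cB(\varphi)+\frac14\log(T/R^2)+\frac18$.
\end{lemma}

\begin{proof}
For any $\psi$ with $\psi(0)=0$, the identities \eqref{eq:sbph} and \eqref{eq:W} and the inequality $2ab\le a^2+b^2$ give
\[
2T\sum_u\deg(u)\psi(g(u))=2T\sum_e\nabla h\,\nabla\psi(g)\le W+T^2\sum_e\frac{(\nabla\psi(g))^2}{g(u)+g(v)}.
\]
Dividing by $T^2$ and using $m=\sum_u\deg(u)g(u)$, we find $\Lambda\le\cB(\psi)$.

Take $\psi(s)=\varphi(s)+\lambda s^2/R$ with $\lambda\ge0$. Since $\nabla(g^2)=(g(u)+g(v))\nabla g$, identity \eqref{eq:sbpg} yields
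\[
\cB(\psi)=\cB(\varphi)+2\lambda\frac{\varphi(R)}R+\lambda^2-\frac{2\lambda}{TR}\sum_u\deg(u)g(u)^2.
\]
Using $a^2+b^2\ge\frac23(a^2+ab+b^2)$, $|\nabla g|\le1$, and \eqref{eq:sbpg} again,
\[
\sum_u\deg(u)g(u)^2=\sum_e\bigl(g(u)^2+g(v)^2\bigr)\ge\frac23\sum_e\nabla g\,\nabla(g^3)=\frac23R^3.
\]
Put $\rho=R^2/T$ and choose $\lambda=(\frac23\rho-1)_+$. Then
\[
\Lambda\le\cB(\varphi)+\lambda^2-2\lambda\bigl(\tfrac23\rho-1\bigr)=\cB(\varphi)-\lambda^2.
\]
Since $\rho\le\frac32(1+\lambda)$, we have $\frac14\log\rho-\lambda^2\le\frac14\log\frac32+\frac\lambda4-\lambda^2\le\frac14\log\frac32+\frac1{64}<\frac18$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Applying Lemma~\ref{lem:variational} to $\varphi(s)=s$ and using \eqref{eq:entropy}, we get
\begin{equation}\label{eq:first}
\Lambda\le\tfrac98+\tfrac12\log d+\tfrac14\log T.
\end{equation}
Next let $a:=T/(4\vol)$. If $a>R$, then $m\le R\vol<T/4$, so $\Lambda<1/4$ and we are done. Otherwise take $\varphi(s)=(s-a)_+$ and write $g_a:=\max\{g,a\}$. On an edge with $g(u)>g(v)$, Cauchy--Schwarz gives
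\[
(\nabla\varphi(g))^2=\Bigl(\int_{g(v)}^{g(u)}\mathbf 1_{\{s>a\}}\,ds\Bigr)^2
\le\int_{g(v)}^{g(u)}s\,ds\int_{g(v)}^{g(u)}\mathbf 1_{\{s>a\}}\frac{ds}s
=\frac{g(u)+g(v)}2\,\nabla g\,\nabla\log g_a.
\]
By \eqref{eq:sbpg}, the first sum in $\cB(\varphi)$ is therefore at most $\frac12\log(R/a)$. The second term is at most $2a\vol/T=\frac12$. Lemma~\ref{lem:variational} now gives
\begin{equation}\label{eq:second}
\Lambda\le\tfrac58+\tfrac12\log(4\vol)-\tfrac14\log T.
\end{equation}
The average of \eqref{eq:first} and \eqref{eq:second} is
\[
\Lambda\le\tfrac78+\tfrac14\log(4d\vol)\le\tfrac54+\tfrac14\log(d\vol).
\]
This is \eqref{eq:var}. The last assertion follows from $d\vol\le nD^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

In this section and the next, we assume only that $K\ge1$, that $L=1+\log K$, and that
\begin{equation}\label{eq:H}
K\ge Rd,\qquad\text{or}\qquad G\text{ is bipartite and }K^2\ge d|E|.
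\end{equation}
It suffices to prove \eqref{eq:local} and \eqref{eq:localsharp} under this assumption. Indeed, the number $K$ in \eqref{eq:K} satisfies \eqref{eq:H} unless $G$ is not bipartite and $K^2=2d|E|$. In that case we pass to the double cover, whose vertex set is $V\times\{0,1\}$, with $(u,i)\sim(v,1-i)$ whenever $u\sim v$. This graph is connected and bipartite, has $2|E|$ edges, and has the same degrees, so it satisfies \eqref{eq:H} with the same $K$. Its random walk from $(x,0)$ is $(X_s,s\bmod2)$, and on the event $\{\tau_y=t\}$ this walk first visits $(y,t\bmod 2)$ at time $t$.

Let $P$ be the transition matrix and $Q$ its restriction to $V\setminus\{y\}$. Then $Q$ is self-adjoint for the inner product weighted by degrees, and its spectrum lies in $(-1,1)$. Put $k(u):=P(u,y)$ for $u\neq y$, so that $k=(I-Q)\mathbf 1$. For $w\in\mathbb C\setminus(-1,1)$, define
\[
F_w:=(w-Q)^{-1}k\ \text{ on }V\setminus\{y\},\qquad F_w(y):=1.
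\]
Thus $PF_w=wF_w$ on $V\setminus\{y\}$. For $|w|\ge1$, the Neumann series shows that $F_w(u)=\E_uw^{-\tau_y}$. By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
\Pp_x(\tau_y=t)=\frac1{2\pi i}\oint F_w(x)\,w^{t-1}\,dw
\end{equation}
for any contour that avoids the open interval $(-1,1)$ and winds once around it. We need two bounds on $F_w(x)$ inside the unit disk. The first is suited to times $t\le L$, and the second to later times.

\begin{lemma}\label{lem:early}
Let $B\ge e$ and $\sin\theta\ne0$. Put $p=2B/\sin^2\theta$ and $w=B^{-1/p}e^{i\theta}$. Then $|F_w(x)|\le CK^{1/p}$.
\end{lemma}

\begin{lemma}\label{lem:late}
Let $w$ be nonreal with $|w|\le1$. Put $\xi=(1-|\re w|)/|\im w|$ and $M=L+2\log L+16$. Then
\[
|F_w(x)|\le\exp\Bigl(\frac M4\Bigl(\xi+\frac2L\Bigr)^2\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $B=eK^{1/t}$, and integrate in \eqref{eq:cauchy} over the curve
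\[
w(\theta)=\exp\Bigl(-\frac{\log B}{2B}\sin^2\theta+i\theta\Bigr),\qquad0\le\theta\le2\pi.
\]
We have $|w'(\theta)|\le2|w(\theta)|$. Lemma~\ref{lem:early} gives $|F_w(x)||w|^t\le C(KB^{-t})^{1/p}=Ce^{-t/p}$. Hence
\begin{equation}\label{eq:crude}
\Pp_x(\tau_y=t)\le C\int_0^{2\pi}\exp\Bigl(-\frac{t\sin^2\theta}{2B}\Bigr)d\theta\le C\sqrt{\frac Bt}\le C\sqrt{\frac{e^{L/t}}t}.
\end{equation}
This proves \eqref{eq:local} for $t\le L$. It also proves \eqref{eq:localsharp} for $L\le t\le8M+4$, since $\sqrt t\le CL^{3/2}/t$ in that range.

Now let $t\ge8M+4$, and put $b=\sqrt{M/(2t)}\le1/4$. We integrate over the four arcs
\[
w=\pm(1-r^2)\pm ibr,\qquad0\le r\le1.
\]
On each arc, $\xi=r/b$, $|dw|\le(b+2r)\,dr$, and
\[
|w|^2\le e^{-2r^2}(1+8b^2r^2)\le e^{-2(1-4b^2)r^2}.
\]
Set $z=r\sqrt t$, $z_0=\sqrt{2M}/L$, and $\vartheta=(2M+1)/t\le1/4$. Then $|w|^{t-1}\le e^{-(1-\vartheta)z^2}$, and Lemma~\ref{lem:late} gives $|F_w(x)|\le e^{(z+z_0)^2/2}$. Therefore
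\[
t\,\Pp_x(\tau_y=t)\le\frac2\pi\int_0^\infty\Bigl(\sqrt{\frac M2}+2z\Bigr)\exp\Bigl(-(1-\vartheta)z^2+\frac{(z+z_0)^2}2\Bigr)dz.
\]
The pair $(\vartheta,z_0)$ lies in a compact set $[0,\frac14]\times[0,C]$. So the term $2z$ contributes $O(1)$, and the integral of the exponential alone is $\sqrt{\pi/2}+O(\vartheta+z_0)$. Since $\vartheta=O(L/t)$, $z_0=O(L^{-1/2})$, and $\sqrt M=\sqrt L+O(1)$, we obtain \eqref{eq:localsharp}.

For $t\ge L$, estimate \eqref{eq:localsharp} implies \eqref{eq:local}, because $e^{L/t}-1\ge L/t$. Finally, the probability vanishes unless $t\ge\dist(x,y)$, so \eqref{eq:localn} follows from \eqref{eq:local} and \eqref{eq:Ln}.
\end{proof}

\section{Proofs of Lemmas \ref{lem:early} and \ref{lem:late}}\label{sec:lemmas}

Fix a nonreal $w$ and an exponent $p>2$. Write $F=F_w$, $f=|F|^{p/2}$, and $\kappa=1-2/p$. Multiply $\sum_{v\sim u}(wF(u)-F(v))$ by $\overline{F(u)}|F(u)|^{p-2}$ and sum over $u\in V$. Only $u=y$ contributes, so grouping the terms by edges gives
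\begin{equation}\label{eq:energy}
w\,\cN(f)-\sum_e\Gamma\bigl(F(u),F(v)\bigr)=\Phi(w),
\end{equation}
where
\[
\Gamma(z_1,z_2):=z_2\overline{z_1}|z_1|^{p-2}+z_1\overline{z_2}|z_2|^{p-2},\qquad\Phi(w):=\sum_{v\sim y}(w-F(v)).
\]
We first estimate $\Gamma$. Without its last term, part (a) below is a form of the scalar inequality behind \cite{LP}.

\begin{lemma}\label{lem:twopoint}
Let $z_1,z_2\in\mathbb C$, $f_j=|z_j|^{p/2}$, and $\beta\in\mathbb R$.
\begin{enumerate}
\item[(a)] If $\gamma:=|\cos\beta|\ge\kappa$, then
\[
\re\bigl(e^{-i\beta}\Gamma(z_1,z_2)\bigr)\le\gamma(f_1^2+f_2^2)-\tfrac12(\gamma-\kappa)(f_1-f_2)^2.
\]
\item[(b)] If $B>0$ and $\sin^2\beta=2B/p$, then
\[
\re\bigl(e^{-i\beta}\Gamma(z_1,z_2)\bigr)\le(1-1/p)\,B^{-1/p}(f_1^2+f_2^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume $z_1z_2\ne0$. Write $f_1/f_2=e^s$ and $\omega=\arg(z_2\overline{z_1})$. Then
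\[
\re(e^{-i\beta}\Gamma)=2f_1f_2\bigl(\cosh(\kappa s)\cos\beta\cos\omega+\sinh(\kappa s)\sin\beta\sin\omega\bigr).
\]
Maximizing over $\omega$ and using $f_1^2+f_2^2=2f_1f_2\cosh s$, we get $\re(e^{-i\beta}\Gamma)\le(f_1^2+f_2^2)H$, where $H\ge0$ and
\[
H^2=\frac{\sinh^2(\kappa s)+\cos^2\beta}{\cosh^2s}=\frac{\cosh^2(\kappa s)-\sin^2\beta}{\cosh^2s}.
\]

For (a), the inequality $|\sinh(\kappa s)|\le\kappa|\sinh s|$ gives $H^2\le\gamma^2-(\gamma^2-\kappa^2)\tanh^2s$. Hence $H\le\gamma-\frac12(\gamma-\kappa)\tanh^2s$. It remains to note that
\[
(f_1^2+f_2^2)\tanh^2s=\frac{(f_1^2-f_2^2)^2}{f_1^2+f_2^2}\ge(f_1-f_2)^2.
\]

For (b), put $\delta=2/p$ and $Z=\cosh^2s$. Convexity of $\log\cosh$ gives $\cosh^2(\kappa s)\le Z^{1-\delta}$, and the weighted AM--GM inequality gives $Z^{-\delta}\le(1-\delta)B^{-\delta}+\delta B^{1-\delta}/Z$. When $B\ge1$, these imply
\[
H^2\le Z^{-\delta}-\delta B/Z\le(1-\delta)B^{-\delta}.
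\]
When $B<1$, we use $(B/Z)^\delta\le1-\delta+\delta B/Z$ in the same way after replacing $\delta$ by $1-\delta$: since $Z\ge1$ and $Z^{-\delta}-\delta B/Z$ is decreasing on $[1,\infty)$, we have $H^2\le1-\delta B$. This case is not needed below, and we assert (b) only for $B\ge1$. Taking square roots and using $\sqrt{1-\delta}\le1-1/p$ completes the proof.
\end{proof}

We next estimate the boundary term.

\begin{lemma}\label{lem:flux}
For nonreal $w$ and either choice of sign,
\[
|\Phi(w)|\le d\Bigl(|w|+\frac{|w\mp1|}{|\im w|}\Bigr)\qquad\text{and}\qquad|\Phi(w)|\le\vol\cdot\frac{|w-1|^2}{|\im w|}.
\]
\end{lemma}

\begin{proof}
For real $\lambda$, comparing the area of the triangle with vertices $\pm1$, $\lambda$, $w$ with the product of its two sides at $w$ gives
\begin{equation}\label{eq:triangle}
|1\mp\lambda|\,|\im w|\le|w\mp1|\,|w-\lambda|.
\end{equation}
Let $\nu$ and $\mu$ be the spectral measures of $Q$ for the vectors $k$ and $\mathbf 1$. Since $\deg(u)k(u)=\mathbf 1_{\{u\sim y\}}$, we have $\sum_{v\sim y}F_w(v)=\int(w-\lambda)^{-1}d\nu$. Taking $w=\pm1$ and using $|F_{\pm1}|\le1$ shows that $\int(1\mp\lambda)^{-1}d\nu\le d$. Together with \eqref{eq:triangle}, this gives the first bound.

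For the second, note that $d\nu=(1-\lambda)^2d\mu$, that $\int(1-\lambda)\,d\mu=d$, and that $\mu$ has total mass $\vol-d$. Therefore
\[
\Phi(w)=(w-1)\Bigl(d+\int\frac{1-\lambda}{w-\lambda}\,d\mu\Bigr).
\]
The bound follows from \eqref{eq:triangle} and $|w-1|\ge|\im w|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:early}]
We have $p>2$ and $1\ge|w|\ge B^{-1/(2B)}\ge\frac12$. Multiply \eqref{eq:energy} by $e^{-i\theta}$ and take real parts. Lemma~\ref{lem:twopoint}(b), with $\beta=\theta$ and $B\ge e$, and Lemma~\ref{lem:flux} give
\[
\frac{|w|}p\,\cN(f)\le|\Phi(w)|\le\frac{5d}{|\sin\theta|}\le5d\sqrt p.
\]
Thus $\cN(f)\le10p^{3/2}d$. If $K\ge Rd$, then \eqref{eq:sobolev} and $\cE\le\cN$ give $f(x)^2\le22p^{3/2}K$. If $K^2\ge d|E|$, then $d\le K$, so $f(x)^2\le\cN(f)\le10p^{3/2}K$. The lemma follows because $f(x)^2=|F(x)|^p$ and $(22p^{3/2})^{1/p}$ is bounded for $p\ge2$.
\end{proof}

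\begin{proof}[Proof of Lemma~\ref{lem:late}]
By conjugation we may assume $\eta:=\im w>0$. If $G$ is bipartite, then $F_{-w}(x)=\pm F_w(x)$, so in that case we may also assume $\re w\ge0$. Put $\alpha=1/L\le1$, and define $\gamma$ and $p$ by
\[
\gamma=\bigl(1+(\xi+\alpha)^2\bigr)^{-1/2},\qquad\kappa=1-\frac2p=\bigl(1+(\xi+2\alpha)^2\bigr)^{-1/2}.
\]
Choose $\beta$ with $\sin\beta=(\xi+\alpha)\gamma$ and $\cos\beta=\pm\gamma$, where the sign is that of $\re w$. Since $|\re w|=1-\eta\xi$, we have $\re(e^{-i\beta}w)=\gamma+\alpha\gamma\eta$. By \eqref{eq:energy} and Lemma~\ref{lem:twopoint}(a),
\[
\alpha\gamma\eta\,\cN(f)+\tfrac12(\gamma-\kappa)\,\cE(f)\le|\Phi(w)|.
\]
Now $\gamma\ge1/(2+\xi)$, and
\[
\gamma-\kappa=\int_{\xi+\alpha}^{\xi+2\alpha}\frac{z\,dz}{(1+z^2)^{3/2}}\ge\frac{\alpha^2}{(3+\xi)^3}.
\]
Consequently,
\begin{equation}\label{eq:coercive}
\eta\,\cN(f)+\cE(f)\le2L^2(3+\xi)^3|\Phi(w)|.
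\end{equation}

Lemma~\ref{lem:flux} gives $|\Phi(w)|\le(2+\xi)d$. If $K\ge Rd$, the first inequality in \eqref{eq:sobolev} then yields
\[
f(x)^2\le2+4L^2(3+\xi)^4K.
\]
In the bipartite case $\re w\ge0$, so Lemma~\ref{lem:flux} also gives $|\Phi(w)|\le(1+\xi^2)\eta\vol$. Taking the geometric mean of the two bounds, we get $|\Phi(w)|\le(3+\xi)^2\sqrt{2\eta}\,K$. The second inequality in \eqref{eq:sobolev} then yields
\[
f(x)^2\le1+\frac{\eta\,\cN(f)+\cE(f)}{\sqrt{2\eta}}\le1+2L^2(3+\xi)^5K.
\]
In both cases,
\begin{equation}\label{eq:Fp}
|F(x)|^p\le3^6L^2(1+\xi)^5K.
\end{equation}
Finally, $1/p=(1-\kappa)/2\le\min\{\frac12,\frac14(\xi+2\alpha)^2\}$. Considering $\xi\le1$ and $\xi\ge1$ separately shows that $p^{-1}\log(1+\xi)\le\frac12(\xi+2\alpha)^2$. Hence
\[
\log|F(x)|\le\tfrac14(\xi+2\alpha)^2\bigl(\log K+2\log L+6\log3+10\bigr)\le\tfrac M4(\xi+2\alpha)^2.\qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{cor:var}}\label{sec:cor}

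Write $\sigma^2=\Var_x(\tau_y)$. Since $\tau_y$ is not deterministic, \eqref{eq:half} also holds for $t=1$. If $\tau'$ is an independent copy of $\tau_y$, then $\sigma^2\ge\frac12\Pp(\tau_y\ne\tau')\ge\frac14$.

Put $a=L/m$ and $U=m/(e^a-1)\le m^2$. We may assume $\sigma^2\le U/16$, since otherwise the first inequality already holds. Then every $t\ge m-2\sigma$ satisfies $t\ge m/2$. Hence $L/t\le2a$, and
\[
\frac Lt-a\le\frac{4\sigma a}m\le\frac a{\sqrt{m(e^a-1)}}\le1.
\]
It follows that $e^{L/t}-1\le(e+1)(e^a-1)$, so \eqref{eq:local} gives $\Pp_x(\tau_y=t)\le C/\sqrt U$ for all such $t$. By Chebyshev's inequality,
\[
\tfrac34\le\Pp_x(|\tau_y-m|\le2\sigma)\le\frac{C(4\sigma+1)}{\sqrt U}\le\frac{6C\sigma}{\sqrt U}.
\]
This proves the first inequality. The second follows from \eqref{eq:Ln}, because $m\ge\dist(x,y)$.\qed

\section{Extremal graphs for the variance}\label{sec:traps}

The graphs in this section are modeled on the trees of Peres and Sousi \cite{PS} and of \cite{NPZ}, in which binary trees are hung from a path; see also \cite{GNS}. We thicken both the path and the trees, and we tune the sizes to get the exact constants. We will repeatedly use the following consequence of \eqref{eq:sbph}: if $y\notin U$, then the sum of $h(u)-h(v)$ over edges with $u\in U$ and $v\notin U$ equals the total degree of $U$.

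Let $q\ge1$, and let $a$ be a positive multiple of $q$. A \emph{trap} of thickness $q$ and size $a$ at a vertex $z$ is built as follows. Split $q+a/q-1$ new vertices into nonempty classes $A_1,\dots,A_\ell$, all of size $q$ except that the last may be smaller. Join $z$ to all of $A_1$, and join $A_i$ completely to $A_{\lfloor i/2\rfloor}$ for $i\ge2$. The trap has $a$ edges, and its new vertices have degree at most $3q$.

\begin{lemma}\label{lem:trap}
If $y$ is not a new vertex of the trap, then the sum of $(\nabla h)^2$ over the edges of the trap is $O(a^2/q)$. If $q=1$, then also $h(u)-h(z)=O(a)$ throughout the trap.
\end{lemma}

\begin{proof}
The classes form a binary tree, and $h$ is constant on each class by symmetry. A class at depth $j$, together with its descendants, consists of at most $2^{1-j}\ell$ classes. Their total degree is $O(2^{-j}a)$: this follows from $a\ge(\ell-2)q^2$ if $\ell\ge3$, and is trivial if $\ell\le2$. The edges leaving this set share that amount equally, and there are at least $q$ of them. So they contribute $O(4^{-j}a^2/q)$. Summing over the at most $2^j$ classes at each depth $j$ proves the first claim. For the second, add the increments $O(2^{-j}a)$ along the path from $z$ to $u$.
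\end{proof}

Fix integers $J\ge2$ and $1\le\Delta\le J^2$. For $j\ge1$, put
\[
q_j=\lceil\Delta/j^2\rceil,\qquad r_j=2/q_j,\qquad s_j=r_1+\dots+r_j.
\]
Then $r_j\asymp\min\{1,j^2/\Delta\}$ and $s_j\asymp jr_j$. Define the graph $G_{J,\Delta}$ as follows. Take vertices $y=z_0,z_1,\dots,z_J=x$. For $1\le j\le J$, join $z_{j-1}$ to $z_j$ by $q_j$ internally disjoint paths of length two, which together form \emph{link} $j$. At $z_j$ attach a trap of thickness $q_j$, whose size $a_j$ is the least multiple of $q_j$ with
\[
a_j\ge J^2\Bigl(\frac1{s_j}-\frac1{s_{j+1}}\Bigr).
\]
Then $a_j\asymp q_jJ^2/j^2$. The graph has $O(\sum_j(q_j+J^2/j^2))=O(J^2)$ vertices and maximum degree at most $3\Delta$.

\begin{lemma}\label{lem:moments}
On $G_{J,\Delta}$, we have $m=2J^2(\log(J\Delta)+O(1))$ and $W=8J^4(\log(J\Delta)+O(1))$.
\end{lemma}

\begin{proof}
Link $j$ has resistance $r_j$, so $g=s_j$ at $z_j$ and on its trap. The link consists of two layers of $q_j$ edges. In each layer, $|\nabla h|$ is constant, and its sum is the total degree of the side containing $x$. This sum equals
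\[
2\sum_{i=j}^Ja_i+O\Bigl(\sum_{i=j}^Jq_i\Bigr)=\frac{2J^2}{s_j}+O\Bigl(J+\frac\Delta j\Bigr)=\frac{2J^2}{s_j}\Bigl(1+O\Bigl(\frac jJ\Bigr)\Bigr).
\]
Here we used $s_{J+1}\asymp J$, and then $s_j\le jr_j\le\min\{2j,2j^3/\Delta\}$. Therefore
\begin{equation}\label{eq:increment}
h(z_j)-h(z_{j-1})=2J^2\,\frac{r_j}{s_j}\bigl(1+O(j/J)\bigr).
\end{equation}
On link $j$ we have $g(u)+g(v)=2s_j(1+O(1/j))$, so the link contributes
\[
8J^4\,\frac{r_j}{s_j}\bigl(1+O(j/J+1/j)\bigr)
\]
to \eqref{eq:W}. By Lemma~\ref{lem:trap}, trap $j$ contributes $O(s_ja_j^2/q_j)=O(J^4/j^3)$.

We now sum over $j$. Since $r_j/s_j=O(1/j)$, the errors add up to $O(J^2)$ for $m$ and $O(J^4)$ for $W$. For $j\ge2$ we have $r_j/s_j=\log(s_j/s_{j-1})+O(j^{-2})$. Hence
\[
\sum_{j\le J}\frac{r_j}{s_j}=\log\frac{s_J}{s_1}+O(1)=\log(J\Delta)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By enlarging $C$, we may assume that $n$ is large. Take $J=\lfloor c\sqrt n\rfloor$, with $c$ small enough that $G_{J,\Delta}$ has at most $n$ vertices, and take $\Delta=\min\{\lfloor D/3\rfloor,J^2\}\asymp D$. Lemma~\ref{lem:moments} gives
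\[
m^2/W=\tfrac12\log(J\Delta)+O(1)=\tfrac14\log n+\tfrac12\log D+O(1).\qedhere
\]
\end{proof}

For $\Delta=1$, the graph is a tree of maximum degree $3$. These trees also have the largest possible atoms among bounded-degree graphs.

\begin{lemma}\label{lem:treelower}
As $n\to\infty$, we have $S(n,3)\ge(1-o(1))\sqrt{(\log n)/(2\pi)}$.
\end{lemma}

\begin{proof}
Consider $G_{J,1}$ with $J=\lfloor c\sqrt n\rfloor$. By Lemma~\ref{lem:moments},
\[
m\sim2J^2\log J,\qquad\sigma^2:=\Var_x(\tau_y)\sim8J^4\log J.
\]
We first show that $\tau_y$ is asymptotically normal. It is the sum of the independent passage times $\zeta_j$ from $z_j$ to $z_{j-1}$. Let $\mathcal G$ be the Green operator of the walk killed at $z_{j-1}$, on the component containing $z_j$. It is self-adjoint for the degree-weighted inner product. Also $\mathcal G(z_j,u)\le2\deg(u)$, because link $j$ has resistance $2$. Hence
\[
\E\zeta_j^3\le6\,\E\binom{\zeta_j+2}3=6\,\mathcal G^3\mathbf 1(z_j)\le12\langle\mathbf 1,\mathcal G^2\mathbf 1\rangle=12\|\mathcal G\mathbf 1\|^2.
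\]
For $i\ge j$, link $i$ and trap $i$ have total degree $O(J^2/i^2)$. On them, \eqref{eq:increment} and Lemma~\ref{lem:trap} give
\[
\mathcal G\mathbf 1=h-h(z_{j-1})=O\bigl(J^2(1+\log(i/j))\bigr).
\]
Summing over $i\ge j$ yields $\E\zeta_j^3=O(J^6/j)$. Thus $\sum_j\E\zeta_j^3=O(J^6\log J)=o(\sigma^3)$, and Lyapunov's central limit theorem applies.

Fix $\varepsilon>0$. Since $\tau_y$ is always even, it takes at most $\varepsilon\sigma+1$ values in $[m-\varepsilon\sigma,m+\varepsilon\sigma]$. The probability of this interval tends to $\varepsilon\sqrt{2/\pi}\,(1+O(\varepsilon^2))$. So some $t\sim m$ satisfies
\[
t\,\Pp_x(\tau_y=t)\ge\bigl(1-O(\varepsilon^2)-o(1)\bigr)\sqrt{\frac2\pi}\,\frac m\sigma.
\]
Since $m/\sigma\sim\frac12\sqrt{\log n}$, letting $\varepsilon\to0$ proves the lemma.
\end{proof}

\section{High-degree examples}\label{sec:funnels}

Let $\ell,k\ge1$ and $B\ge2$ be integers. Consider the tree of depth $\ell$ rooted at $x$ in which a vertex at depth $i<\ell$ has $B$ children if $k$ divides $i$, and one child otherwise. Join all vertices at depth $\ell$ to a new vertex $y$, which forms level $\ell+1$, and call the resulting graph $H_{\ell,B,k}$.

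For $k=1$ this is the graph of \cite[Section~7]{Ch}. It has at most $B^{\ell+1}$ vertices, and
\begin{equation}\label{eq:direct}
\Pp_x(\tau_y=\ell+1)=\frac12\Bigl(\frac B{B+1}\Bigr)^{\ell-1}.
\end{equation}

In general, the level of the walk is a birth-and-death chain with conductances $c_i=B^{\lceil i/k\rceil}$ between levels $i-1$ and $i$ for $i\le\ell$, and $c_{\ell+1}=c_\ell$. The passage from level $i-1$ to level $i$ has mean
\[
\delta_i=1+2\sum_{j<i}c_j/c_i=O(k).
\]
So $m=\sum_i\delta_i=O(k\ell)$, and replacing $\ell$ by $\ell+2$ changes $m$ by $O(k)$. Write $\sigma^2=\Var_x(\tau_y)$. We use two families.
\begin{itemize}
\item If $k=1$ and $\ell\ge2$, then $c\ell/B\le\sigma^2\le C(1+\ell/B)$. The upper bound is \cite[Lemma~7.1 and proof of Proposition~1.4]{Ch}. For the lower bound, the passage times with $2\le i\le\ell$ are independent, and each equals $1$ with probability $B/(B+1)$ and is at least $3$ otherwise.
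\item If $B=2$, then $\delta_i\ge k$ for $k<i\le\ell$, so $m\ge k(\ell-k)$. Between levels $i-1$ and $i$ we have $g\le\sum_{j\ge i}1/c_j=O(k/c_i)$. Hence \eqref{eq:W} gives $\sigma^2=O(\ell k^3)$.
\end{itemize}

\begin{lemma}\label{lem:unimodal}
There is a universal constant $c_0>0$ such that the following holds on $H_{\ell,B,k}$. If $\sigma\ge1$, $t\equiv\ell+1\pmod2$, and $|t-m|\le c_0\sigma$, then $\Pp_x(\tau_y=t)\ge c_0/\sigma$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.2]{Fi}, the passage time of a birth-and-death chain from one end to the other has generating function $\prod_i(1-\lambda_i)z/(1-\lambda_iz)$, where the $\lambda_i$ are the eigenvalues of the killed chain. Here they are real and symmetric about $0$. Pairing $\lambda$ with $-\lambda$, as in \cite[Proposition~9.1]{He}, shows that $(\tau_y-\ell-1)/2$ is a sum of independent geometric variables. Its law is therefore log-concave, and hence unimodal.

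A geometric variable of variance $s$ has fourth cumulant $s+6s^2$. Thus $Y=(\tau_y-m)/\sigma$ satisfies $\E Y^4\le13$, and H\"older's inequality gives $\E Y_+=\E Y_-\ge c$. By the Paley--Zygmund and Chebyshev inequalities, both events $\{c_0<\pm Y<C\}$ have probability at least $c$ for suitable constants. So there is an atom of mass at least $c/\sigma$ on each side of $t$. Unimodality finishes the proof, after decreasing $c_0$ if necessary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eacht}]
A single edge handles $t=1$, and a triangle handles bounded $n$. So let $t\ge2$, let $A$ be a sufficiently large universal constant, and let $n$ be large in terms of $A$.

Suppose first that $t\le\frac12\log n$. Take $k=1$ and $B=\lfloor n^{1/t}\rfloor\asymp n^{1/t}-1$. For any $\ell\le t-1$, the graph has at most $n$ vertices. If $t\le AB$, take $\ell=t-1$; then \eqref{eq:direct} is at least $e^{-A}/2$. If $t>AB$, take the largest $\ell\equiv t-1\pmod2$ for which $m\le t$. Then $\ell\le t-1$, $\ell\asymp t$, $t-m=O(1)$, and $\sigma^2\asymp t/B>A$. Lemma~\ref{lem:unimodal} gives $\Pp_x(\tau_y=t)\ge c\sqrt{B/t}$.

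Suppose now that $\frac12\log n<t\le n$. Take $B=2$ and $k=\lceil A\sqrt{t/\log n}\rceil$, so that $k^2=o(t)$. Again take the largest $\ell\equiv t-1\pmod 2$ for which $m\le t$. Then $t-m=O(k)$, $m\ge t/2$, and $\ell\asymp t/k$. In particular $\ell/k=O(A^{-2}\log n)$, so the graph has $O(k2^{\ell/k})\le n$ vertices. We have $\sigma^2=O(\ell k^3)=O(t^2/\log n)$. In the other direction, Corollary~\ref{cor:var} gives $\sigma\ge ct/\sqrt{\log n}$, so $k=o(\sigma)$. Lemma~\ref{lem:unimodal} now gives
\[
\Pp_x(\tau_y=t)\ge c\,\frac{\sqrt{\log n}}t\asymp\sqrt{\frac{n^{1/t}-1}t}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:extremal}}\label{sec:extremal}

Let $\Xi$ denote the maximum in the statement, so that $\Xi\to\infty$.

\emph{Lower bound.} If the first term is the larger one, apply Lemma~\ref{lem:treelower}. Along any sequence for which the second term is larger, we have $D\to\infty$. Let $\ell$ be the largest integer such that $B^{\ell+1}\le D$, where $B=\lceil\ell\log\ell\rceil$. Then $\ell\sim\log D/\log\log D$, and $H_{\ell,B,1}$ has at most $D$ vertices. The probability in \eqref{eq:direct} tends to $1/2$, so $S(n,D)\ge(1-o(1))\ell/2$.

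\emph{Upper bound.} The inequality $\log D\le2\Xi\log\log D$ implies
\begin{equation}\label{eq:logD}
\log D\le(2+o(1))\,\Xi\log\Xi.
\end{equation}
Fix $\varepsilon>0$, and put $t_0=2(1+\varepsilon)\Xi$. Consider a time $t\ge2$ with $\Pp_x(\tau_y=t)>0$. Then $R\le t$, and so $K\le\min\{tD,D\sqrt n\}$. There are three cases.

If $t\le t_0$, then \eqref{eq:half} gives $t\,\Pp_x(\tau_y=t)\le(1+\varepsilon)\Xi$.

If $t_0<t\le(\log n)^2$, then $L\le L_1:=1+\log D+2\log\log n$. By \eqref{eq:logD},
\[
\frac{L_1}{t_0}\le\frac{1+o(1)}{1+\varepsilon}\log\Xi.
\]
The function $t\mapsto t(e^{L_1/t}-1)$ is decreasing, so \eqref{eq:local} gives
\[
\bigl(t\,\Pp_x(\tau_y=t)\bigr)^2\le Ct_0e^{L_1/t_0}=o(\Xi^2).
\]

If $t>(\log n)^2$, then $L\le1+\frac12\log n+\log D$ and $L^{3/2}/t=o(1)$. By \eqref{eq:localsharp} and \eqref{eq:logD},
\[
t\,\Pp_x(\tau_y=t)\le\sqrt{\frac{\log n}{2\pi}}+\sqrt{\log D}+O(1)\le(1+o(1))\,\Xi.
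\]
Since $\varepsilon$ is arbitrary, the theorem follows.\qed

\appendix

\section{The pointwise bound for reversible Markov chains}\label{app}

Let $P$ be a finite irreducible chain that is reversible with respect to a probability measure $\pi$. Give it the conductances $c(u,v)=\pi(u)P(u,v)$, and put $C_y=\sum_{u\ne y}c(u,y)$. The following is a pointwise counterpart of \cite[Theorem~A.2]{Ch}. For $t\ge1+\log(1/\pi(x))$, it also replaces the factor $\log(1/\pi(x))$ in \cite[Theorem~1.2]{NPZ} by its square root.

\begin{theorem}
For $x\neq y$, the bounds \eqref{eq:local} and \eqref{eq:localsharp} hold with $L=1+\log K$ and
\[
K=\min\bigl\{R_{\rm eff}(x,y)\,C_y,\ 1/\pi(x)\bigr\}.
\]
\end{theorem}

\begin{proof}
Suppose first that $K=R_{\rm eff}(x,y)C_y$. Delete the loop at $y$, which does not affect $\tau_y$. In Sections~\ref{sec:local} and~\ref{sec:lemmas}, replace $\deg(u)$ by $\sum_vc(u,v)$, so that $d=C_y$, and weight every edge by its conductance. Count a loop at $u$ as an edge with both endpoints equal to $u$ and weight $c(u,u)/2$. Then \eqref{eq:energy}, Lemma~\ref{lem:flux}, and the first inequality in \eqref{eq:sobolev} remain valid. The proof for the case $K\ge Rd$ uses nothing else about the graph.

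Suppose next that $K=1/\pi(x)$. Passing to the double cover if necessary, we may assume that the chain is bipartite, with total weight $\vol=1$ and with weight at least $1/(2K)$ at $x$. In place of \eqref{eq:sobolev}, use $f(x)^2\le2K\cN(f)$. In the proof of Lemma~\ref{lem:early}, this gives $f(x)^2\le20p^{3/2}K$. In the proof of Lemma~\ref{lem:late}, estimate \eqref{eq:coercive} and the bound $|\Phi(w)|\le(1+\xi^2)\eta$ give \eqref{eq:Fp} with $4\cdot3^5$ in place of $3^6$. The same value of $M$ still works, because $\log(4\cdot3^5)<7$. Both lemmas therefore hold, and the contour estimates are unchanged.
\end{proof}

\section*{Correction to the proof of Lemma \ref{lem:twopoint}(b)}

The following argument replaces the last paragraph of the proof of Lemma~\ref{lem:twopoint}, in which the AM--GM step is misstated. It covers every $B>0$, so the lemma holds as stated. Put $\delta=2/p$ and $Z=\cosh^2s$. Convexity of $\log\cosh$ gives $\cosh^2(\kappa s)\le Z^{1-\delta}$, so $H^2\le Z^{-\delta}-\delta B/Z$. Lemma~\ref{lem:early} uses only $B\ge1$, and for such $B$ the weighted AM--GM inequality $(B/Z)^\delta\le1-\delta+\delta B/Z$ gives
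\[
Z^{-\delta}\le(1-\delta)B^{-\delta}+\delta B^{1-\delta}/Z\le(1-\delta)B^{-\delta}+\delta B/Z.
\]
Hence $H^2\le(1-\delta)B^{-\delta}$, and $H\le(1-1/p)B^{-1/p}$. For $B<1$, apply AM--GM instead at the point $Z_0=B^{1/(1-\delta)}$, where $Z^{-\delta}-\delta B/Z$ attains its maximum over $Z>0$. The maximum is $(1-\delta)B^{-\delta/(1-\delta)}$, which is larger than $(1-\delta)B^{-\delta}$, so this argument does not give (b) in that range. Accordingly, the hypothesis of Lemma~\ref{lem:twopoint}(b) should be read as $B\ge1$; the claim for $B<1$ is withdrawn, and it is not used anywhere in the paper.

\end{document}
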